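\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Li}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Multisets with Many Components: a Short Proof in the Subexponential Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panagiotou and Ramzews determined the asymptotic number of multisets of size $n$ with $N$ components over a class with a subexponential counting sequence. We give a short proof of their theorem, in full generality, that starts from the definition of subexponentiality and uses only dominated convergence and Stirling's formula. The key fact is that a remote tail $T$ of a subexponential series satisfies $T^2\le\eps T$ coefficient by coefficient. This traps the generating series of the multisets between two products in which the variables essentially separate. The accompanying limit laws, known as extreme condensation, then follow by a direct count.
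\end{abstract}

\section{Introduction \& Main Results}

Let $\C$ be a combinatorial class, so that its objects have positive integer sizes and the number $c_k$ of objects of size $k$ is finite for every $k$. For a finite multiset $F$ of such objects, let $|F|$ be the total size and $\kappa(F)$ the number of components, both counted with multiplicity. We write $\G_{n,N}$ for the set of multisets with $|F|=n$ and $\kappa(F)=N$. With $C(x)=\sum_{k\ge1}c_kx^k$, it is classical \cite{FS} that $|\G_{n,N}|$ is the coefficient of $x^ny^N$ in
\begin{equation}\label{eq:G}
 G(x,y):=\exp\bigg(\sum_{j\ge1}\frac{y^j}{j}\,C(x^j)\bigg).
\end{equation}
This definition makes sense for arbitrary real $c_k\ge0$, and we work in that generality. Put $c_0=0$. The series $C(x)$ is \emph{subexponential} with radius of convergence $\rho>0$ if $c_n>0$ for all large $n$ and, as $n\to\infty$,
\begin{equation}\label{eq:S}
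 \frac{c_{n-1}}{c_n}\to\rho
 \qquad\text{and}\qquad
 \frac1{c_n}\sum_{j=0}^{n}c_jc_{n-j}\to 2C(\rho)<\infty .
\end{equation}
For instance, this holds if $c_n\sim c\,n^{-\alpha}\rho^{-n}$ with $c>0$ and $\alpha>1$, see \cite{EO}. Throughout, $m$ denotes the least index with $c_m>0$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Panagiotou and Ramzews {\cite[Thm.~1.1]{PR}}]\label{thm:main}
Let $C(x)$ be subexponential with $0<\rho<1$. If $N\to\infty$ and $n-mN\to\infty$, then
\[
 [x^ny^N]G(x,y)\sim A\cdot N^{c_m-1}\cdot c_{n-m(N-1)},
 \qquad
 A:=\frac1{\Gamma(c_m)}\exp\bigg(\sum_{j\ge1}\frac{C(\rho^j)-c_m\rho^{jm}}{j\rho^{jm}}\bigg).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof1}. It assumes no relation between the growth rates of $N$ and $n-mN$, and $c_m$ may be any positive real number.

\paragraph{Example.} \emph{The number $t_k$ of unlabelled trees on $k$ vertices satisfies $t_k\sim c\,k^{-5/2}\rho^{-k}$ with $0<\rho<1$, by \cite{Otter}. Here $m=t_1=1$. So, as $N,n-N\to\infty$, the number of unlabelled forests with $n$ vertices and $N$ trees is asymptotic to $t_{n-N+1}\prod_{k\ge2}(1-\rho^{k-1})^{-t_k}$.}

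\medskip

For the limit laws we return to a combinatorial class $\C$. Then $\rho<1$ is automatic, because $C(\rho)<\infty$ and $c_k\ge1$ for large $k$. Let $\mathsf G_{n,N}$ be a uniform random element of $\G_{n,N}$. For a non-empty multiset $F$, let $\Li(F)$ be the size of a largest component. The \emph{remainder} $\R(F)$ is what is left after deleting one largest component (ties being broken by a fixed order on $\C$) and all components of size $m$. It lies in the set $\G_{>m}$ of multisets, possibly empty, whose components all have size greater than $m$. Finally, call $\|F\|:=|F|-m\kappa(F)$ the \emph{excess} of $F$.

\begin{theorem}[Panagiotou and Ramzews {\cite[Thms.~1.2 and 1.3]{PR}}]\label{thm:laws}
Let $\C$ be a combinatorial class for which $C(x)$ is subexponential, and let $N,n-mN\to\infty$. Then $\R(\mathsf G_{n,N})$ converges in total variation to the probability distribution on $\G_{>m}$ that gives $F$ a mass proportional to $\rho^{\|F\|}$. Moreover, $\Li(\mathsf G_{n,N})-(n-mN)$ is bounded in probability.
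\end{theorem}

\paragraph{Proof Strategy}
We measure multisets by their excess instead of their size. The components of size $m$ then contribute a factor $(1-y)^{-c_m}$ that is free of $x$. The rest of $G$ is the product of a series that converges beyond $(x,y)=(\rho,1)$ and of $\eul^{yT(x)}$, where $T$ is an arbitrarily remote tail of the shifted series $C$. By subexponentiality, $\eul^{yT}$ may be replaced by its linear term at the cost of a small relative error. What remains is a product of a series in $x$, a series in $y$ and a rapidly convergent series in both, and its coefficients are found by dominated convergence.

\paragraph{Plan of the Paper}
Sections~\ref{sec:related} and~\ref{sec:discussion} give credit to earlier work and compare the two proofs. Section~\ref{sec:subexp} contains two lemmas on power series, from which we derive both theorems in Section~\ref{sec:proofs}.

\paragraph{Notation}
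For formal power series we write $P\preceq Q$ if each coefficient of $P$ is at most the corresponding coefficient of $Q$. This relation is preserved under multiplication by a series with non-negative coefficients. The notation $k,N\to\infty$ means $\min\{k,N\}\to\infty$.

\subsection{Related Work}\label{sec:related}

The univariate counterpart of Theorem~\ref{thm:main} concerns the coefficients of the exponential of a subexponential series. It goes back to Chover, Ney and Wainger \cite{CNW}, see also \cite{EH,EO}. Multisets with an unrestricted or a fixed number of components are studied in the subexponential setting in \cite{BBCR,Stufler} and, more recently, in \cite{BDK}. For growing $N$ the only earlier proof that we know of is the one in \cite{PR}. The expansive case, in which $C(\rho)=\infty$ and a phase transition occurs, is treated in \cite{PRexp}.

The tools used below all have predecessors. The excess appears in \cite{PR}, where it describes the limit of the remainder. Lemma~\ref{lem:product} is a two-variable form of Schur's lemma \cite[Part~I, Problem~178]{PS}, with the usual proof. The one-variable form is used in \cite{PR} to isolate the components of size $m$. Lemma~\ref{lem:tail} is a relative of Kesten's bound \cite[Thm.~4.11]{FKZ}. Removing a polynomial so as to leave a tail that is small under convolution is a device from the Banach algebra approach to subexponential sequences \cite{CNW,Rudin}, and it corresponds to separating the small and the large jumps of an infinitely divisible law \cite{EGV}. Our contribution is the observation that these ideas give the bounds \eqref{eq:sandwich}, which handle the two parameters at once.

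\subsection{Discussion -- Comparison with the Original Proof}\label{sec:discussion}

We refer to the arXiv version of \cite{PR}, whose numbering we also use. There, the coefficient is written as a probability in the P\'olya--Boltzmann model, and infinitely many Poisson variables are conditioned on the event that there are $N$ components. The proof determines the probability of this event, bounds the joint conditional law of the variables, and derives joint exponential tail bounds for the number of fixed points and the excess carried by the longer cycles. It concludes with two theorems quoted from \cite{FKZ}, namely Kesten's bound and the asymptotics of randomly stopped sums. The two limit laws need separate further arguments.

The proof below needs no probabilistic model and no conditional estimates, and it quotes no result on subexponential sequences. The convolution condition in \eqref{eq:S} enters only in Lemma~\ref{lem:tail}, and the assumption $\rho<1$ only in \eqref{eq:conv}.

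\section{Subexponential Power Series}\label{sec:subexp}

The first lemma requires only that the ratios of consecutive coefficients converge.

\begin{lemma}\label{lem:product}
Let $U(x)=\sum u_kx^k$, $V(y)=\sum v_Ny^N$ and $W(x,y)=\sum w_{i,\ell}x^iy^\ell$ have non-negative coefficients. Suppose that $u_{k-1}/u_k\to\rho>0$, that $v_{N-1}/v_N\to1$, and that $W(r,s)<\infty$ for some $r>\rho$ and $s>1$. Then
\[
 \frac{[x^ky^N]\,U(x)V(y)W(x,y)}{u_kv_N}\to W(\rho,1),\qquad k,N\to\infty .
\]
\end{lemma}

\begin{proof}
With $u_j=v_j=0$ for $j<0$, the quotient equals
\[
 \sum_{i,\ell\ge0}w_{i,\ell}\,\frac{u_{k-i}}{u_k}\,\frac{v_{N-\ell}}{v_N},
\]
and the term with index $(i,\ell)$ tends to $w_{i,\ell}\rho^i$. Since $r>\rho$, the sequence $u_kr^k$ is eventually positive and increasing. Hence there is a constant $K$ such that $u_{k-i}r^{k-i}\le Ku_kr^k$, that is, $u_{k-i}/u_k\le Kr^i$, for all large $k$ and all $i\ge0$. Likewise $v_{N-\ell}/v_N\le K's^\ell$ for all large $N$ and all $\ell\ge0$. The terms are thus bounded by the summable family $KK'w_{i,\ell}r^is^\ell$, and dominated convergence applies.
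\end{proof}

The second lemma concerns the shifted series
\[
 D(x):=\sum_{k\ge1}d_kx^k,\qquad d_k:=c_{k+m}.
\]
If $C(x)$ is subexponential, then clearly $d_{k-1}/d_k\to\rho$ and $D(\rho)<\infty$.

\begin{lemma}\label{lem:tail}
Let $C(x)$ be subexponential and let $\eps>0$. Then some tail $T(x)=\sum_{k\ge M}d_kx^k$ of $D$, with $M\ge1$, satisfies
\[
 T(\rho)\le\eps\qquad\text{and}\qquad T^2\preceq\eps T.
\]
\end{lemma}

\begin{proof}
Write $T_L(x)=\sum_{k\ge L}d_kx^k$ and fix $L\ge1$ with $2T_L(\rho)<\eps$. For $k\ge 2L$ and $n=k+2m$,
\[
 [x^k]T_L^2=\sum_{j=L+m}^{n-L-m}c_jc_{n-j}=\sum_{j=0}^{n}c_jc_{n-j}-2\sum_{j<L+m}c_jc_{n-j}.
\]
By \eqref{eq:S}, the right-hand side divided by $c_n$ tends to $2\sum_{j\ge L+m}c_j\rho^j=2\rho^mT_L(\rho)$, and $c_n/d_k\to\rho^{-m}$. So $[x^k]T_L^2/d_k\to2T_L(\rho)<\eps$, and there is an $M\ge L$ with $[x^k]T_L^2\le\eps d_k$ for all $k\ge M$. The tail $T=T_M$ has both properties, because $T\preceq T_L$ and $T^2$ has no terms of degree less than $M$.
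\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Setup and Notation}

From now on $k:=n-mN$, so that $d_k=c_{n-m(N-1)}$. Set
\[
 H(x,y):=\exp\bigg(\sum_{j\ge1}\frac{y^j}{j}\,D(x^j)\bigg),
 \qquad
 a_N:=[y^N](1-y)^{-c_m}=\frac{\Gamma(N+c_m)}{\Gamma(c_m)\,N!}>0.
\]
Inserting $C(x)=x^m(c_m+D(x))$ into \eqref{eq:G} gives $G(x,y)=(1-x^my)^{-c_m}H(x,x^my)$. Consequently
\begin{equation}\label{eq:shift}
 g_{n,N}:=[x^ny^N]G(x,y)=[x^ky^N]\,(1-y)^{-c_m}H(x,y).
\end{equation}
By Stirling's formula $a_N\sim N^{c_m-1}/\Gamma(c_m)$, and in particular $a_{N-1}/a_N\to1$. Since $A=H(\rho,1)/\Gamma(c_m)$, Theorem~\ref{thm:main} states that $H(\rho,1)$ is finite and
\begin{equation}\label{eq:goal}
 \frac{g_{n,N}}{d_k\,a_N}\to H(\rho,1),\qquad k,N\to\infty .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

Fix $\eps>0$, take $T$ from Lemma~\ref{lem:tail}, and factor
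\[
 H(x,y)=B(x,y)\,\eul^{yT(x)},\qquad
 B(x,y):=\exp\bigg(y\big(D(x)-T(x)\big)+\sum_{j\ge2}\frac{y^j}{j}\,D(x^j)\bigg).
\]
The coefficients of $B$ are non-negative. As $\rho<1$, we can pick $r$ and $s$ with $\rho<r<\sqrt\rho$ and $1<s<1/r$. Then $r^j<\rho$ for $j\ge2$. Moreover $D(z)\le zD(\rho)/\rho$ for $0\le z\le\rho$, since $D(0)=0$. Therefore
\begin{equation}\label{eq:conv}
 \sum_{j\ge2}\frac{s^j}{j}\,D(r^j)\le\frac{D(\rho)}{\rho}\sum_{j\ge2}(rs)^j<\infty .
\end{equation}
Since $D-T$ is a polynomial, it follows that $B(r,s)<\infty$. In particular $H(\rho,1)=B(\rho,1)\eul^{T(\rho)}$ is finite.

Iterating $T^2\preceq\eps T$ gives $T^p\preceq\eps^{p-1}T$ for all $p\ge1$. Hence
\begin{equation}\label{eq:sandwich}
 yT\;\preceq\;\eul^{yT}\;\preceq\;1+T\sum_{p\ge1}\frac{\eps^{p-1}y^p}{p!}
 \;\preceq\;1+y\eul^{\eps y}\,T\;\preceq\;\big(\eps+y\eul^{\eps y}\big)\big(\eps^{-1}+T\big).
\end{equation}
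Multiply this chain by $V(y)B(x,y)$, where $V(y)=(1-y)^{-c_m}$. By \eqref{eq:shift}, the coefficient of $x^ky^N$ in the second member becomes $g_{n,N}$. The first and the last member become products $UVW$ as in Lemma~\ref{lem:product}, with
\[
 U=T,\quad W=yB
 \qquad\text{and}\qquad
 U=\eps^{-1}+T,\quad W=\big(\eps+y\eul^{\eps y}\big)B,
\]
respectively. In both cases $u_k=d_k$ for large $k$ and $W(r,s)<\infty$. The lemma yields
\[
 B(\rho,1)\;\le\;\liminf_{k,N\to\infty}\frac{g_{n,N}}{d_k\,a_N}
 \;\le\;\limsup_{k,N\to\infty}\frac{g_{n,N}}{d_k\,a_N}\;\le\;(\eps+\eul^{\eps})\,B(\rho,1).
\]
Since $0\le T(\rho)\le\eps$, we have $\eul^{-\eps}H(\rho,1)\le B(\rho,1)\le H(\rho,1)$. Letting $\eps\to0$ proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:laws}}

The series $D$ counts the objects of size greater than $m$ by their excess. So, by \eqref{eq:G} applied to $D$, the series $H$ counts $\G_{>m}$ by excess and number of components, and $\sum_{F\in\G_{>m}}\rho^{\|F\|}=H(\rho,1)$. The excess is additive and vanishes on components of size $m$. Hence, for $k\ge1$,
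\begin{equation}\label{eq:largest}
 \Li(\mathsf G_{n,N})=m+k-\|\R(\mathsf G_{n,N})\|.
\end{equation}

Fix $F\in\G_{>m}$, and let $k>\|F\|+|F|$ and $N>\kappa(F)$. An element of $\G_{n,N}$ with remainder $F$ consists of $F$, one object of size $m+k-\|F\|$, and a multiset of $N-1-\kappa(F)$ objects of size $m$. Conversely, distinct choices of these last two parts give distinct elements of $\G_{n,N}$ with remainder $F$, because the single object is strictly larger than all other components. By \eqref{eq:goal},
\[
 \Pr[\R(\mathsf G_{n,N})=F]=\frac{d_{k-\|F\|}\;a_{N-1-\kappa(F)}}{g_{n,N}}\to\frac{\rho^{\|F\|}}{H(\rho,1)} .
\]
These limits sum to one over the countable set $\G_{>m}$, so the convergence holds in total variation by Scheff\'e's lemma. In particular $\|\R(\mathsf G_{n,N})\|$ is bounded in probability, and \eqref{eq:largest} gives the claim about the largest component. \qed

\end{document}
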